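\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\title{On unbalanced circuits in uniform oriented matroids of any rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The type of a circuit is the size of its smaller sign class. Zeng's lower bound on balanced quadruples says that, among uniform oriented matroids of rank three, the moment curve with alternating signs has the most circuits of type at most one. We prove this in every rank $r\geq 3$, and for vectors of every support size. This settles level one of the Eckhoff--Linhart--Welzl conjecture on sublevels of arrangements. We also prove that conjecture for every sublevel that fits in a hemisphere, which covers the levels $k<n/(m+2)$ of $n$ hemispheres on $\mathbb{S}^m$. Finally, we prove Linhart's conjectured bound for halfspaces in all dimensions.
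\end{abstract}

\section{Introduction}

Consider $n$ vectors in $\mathbb{R}^r$, any $r$ of which are linearly independent. Any $r+1$ of them satisfy an essentially unique linear dependence. Its coefficients fall into two sign classes, and the size of the smaller class is the \textit{type} of the $(r+1)$-set. For $r=3$, the sets of type two are called \textit{balanced quadruples}. Streltsova and Wagner~\cite{SW} showed that there are at least
\begin{equation*}
H(n)=\frac14\left\lfloor\frac n2\right\rfloor\left\lfloor\frac{n-1}2\right\rfloor\left\lfloor\frac{n-2}2\right\rfloor\left\lfloor\frac{n-3}2\right\rfloor
\end{equation*}
of them, and Zeng~\cite{Z} proved the same for uniform oriented matroids of rank three. Equivalently, at most $\binom n4-H(n)$ quadruples have type at most one. We extend this sharp bound to all ranks.

Let $M$ be a uniform oriented matroid of rank $r$ on a set $E$ of $n$ elements, with chirotope $\chi$; see~\cite{BLSWZ} for background. Throughout, we put $m=n-r-1$ and assume $m\geq1$. Each set $\{e_0,\dots,e_r\}$ supports two opposite \textit{circuits} $\pm X$, where $X_{e_i}=(-1)^i\chi(e_0,\dots,\widehat{e_i},\dots,e_r)$, so types are defined as before. Compositions of circuits are the \textit{vectors} of $M$. For a real configuration, they are the sign patterns of all linear dependences.

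The nonzero vectors are the \textit{faces} of an arrangement of $n$ pseudospheres on $\mathbb{S}^m$. A face with $r+1+i$ nonzero entries has dimension $i$, and its \textit{level} is its number of minus signs. We write $f_{i,\leq k}(M)$ for the number of $i$-dimensional faces of level at most $k$. For $k\leq(r-1)/2$, the number $f_{0,\leq k}(M)$ counts the $(r+1)$-sets of type at most $k$.

Let $W$ be the oriented matroid of the configuration $(-1)^e(1,e,\dots,e^{r-1})$, $1\leq e\leq n$. Its vectors are the sign patterns taken on $1,\dots,n$ by the polynomials of degree at most $m$. Eckhoff~\cite{E}, Linhart~\cite{L} and Welzl~\cite{We} conjectured, for real configurations and in the Gale dual form stated in~\cite{SW}, that
\begin{equation}\label{elw}
f_{i,\leq k}(M)\leq f_{i,\leq k}(W)\qquad\text{for all } 0\leq i\leq m
\end{equation}
whenever $0\leq k\leq (r-1)/2$. We shall see that
\begin{equation}\label{value}
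f_{0,\leq k}(W)=\sum_{j=0}^m B_{\min(j,m-j),k},\qquad\text{where}\quad B_{j,k}=\binom{r-k+j}{j}\binom{k+m-j}{k}.
\end{equation}
For $r=3$ and $k=1$ this equals $\binom n4-H(n)$~\cite{SW}. So Zeng's theorem is the case $r=3$, $i=0$ of our first result.

\begin{theorem}\label{main}
Every uniform oriented matroid of rank $r\geq3$ satisfies \eqref{elw} for $k=1$. In particular, it has at most $\sum_{j=0}^m B_{\min(j,m-j),1}$ sets of $r+1$ elements with type at most one, and this bound is attained for all $n$ and $r$.
\end{theorem}

As $n\to\infty$, the proportion of such sets in $W$ tends to $(r+2)/2^r$. Hence, for $d\geq2$, any $d+2$ independent samples from a distribution on $\mathbb{R}^d$ that vanishes on hyperplanes are in convex position with probability at least $1-(d+3)/2^{d+1}$.

For higher levels we need a hypothesis. We say that level $k$ \textit{fits in a hemisphere} if $M=\widehat M/g$ for a uniform oriented matroid $\widehat M$ in which every nonzero vector with at most $k$ minus signs on $E$ is positive on $g$. Geometrically, some additional pseudosphere has all faces of level at most $k$ strictly on one side.

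\begin{theorem}\label{hemi}
Let $0\leq k\leq(r-1)/2$. If level $k$ fits in a hemisphere, then $M$ satisfies \eqref{elw}. This hypothesis holds whenever $M$ is realizable and $k<n/(m+2)$.
\end{theorem}

In this range of $k$, it follows that no set of $n$ points in general position in $\mathbb{R}^m$ has more $(\leq k)$-facets than the vertex set of a cyclic polytope. Our last result is the affine version of the conjecture, due to Linhart~\cite{L}. Here the sublevel may be unbounded.

\begin{theorem}\label{affine}
Let $0\leq k\leq(r-1)/2$. An arrangement of $n=m+r+1$ closed halfspaces in general position in $\mathbb{R}^m$ has at most $f_{0,\leq k}(W)$ vertices that lie outside at most $k$ of the halfspaces. Consequently, $f_{0,\leq k}(M)\leq 2f_{0,\leq k}(W)$ for every realizable $M$.
\end{theorem}

The case $k=0$ of \eqref{elw} is the Upper Bound Theorem~\cite{McM,St}. For real configurations, \eqref{elw} was known for $r=3$~\cite{SW}. Its vertex case was also known for $m\leq2$~\cite{AG,P}, and for $m=3$ when a face of level zero exists~\cite{We}. Linhart~\cite{L} proved his conjecture for $m\leq4$. In general, the best previous bounds were Wagner's~\cite{Wa}, which are twice the two bounds in Theorem~\ref{affine}.

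Hill's conjecture, that every drawing of $K_n$ has at least $H(n)$ crossings, was recently proved by OpenAI~\cite{O}. The proof has been extended to rotation systems~\cite{Sa} and to the independent odd crossing number~\cite{SS}. These results concern graphs, which correspond to rank three. For circuits, rank four follows from rank three by averaging over contractions, so Theorem~\ref{main} is new from rank five on.

We do not prove the full conjecture. For $k\geq2$, inequality \eqref{elw} remains open without the hemisphere hypothesis. This includes the sharp lower bound on balanced circuits in odd rank $r\geq5$, which is the spherical case of the higher-dimensional Hill conjecture of Hubard, Ndiaye and Sol\'e-Pi~\cite{HNS}.

\section{Preliminaries}

For a sign vector $X$, let $X^+$ and $X^-$ be the sets of its positive and negative positions. We use the following standard consequences of uniformity. A face $X$ has $m-\dim X$ zeros, and replacing them by arbitrary signs gives a face again. Every $m$-set is the zero set of a circuit. A nonzero covector has at most $r-1$ zeros.

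\begin{lemma}\label{ball}
The faces of $M$ are the cells of a regular CW decomposition of $\mathbb{S}^m$. For $P,N\subseteq E$, consider the subcomplex of the faces that are nonnegative on $P$ and nonpositive on $N$. If one of these faces is nonzero somewhere on $P\cup N$, then the subcomplex is a ball.
\end{lemma}

This comes from the topological representation of the dual oriented matroid, in which every nonempty intersection of closed sides is a ball or a sphere (see Sections~4.3 and~5.1 in~\cite{BLSWZ}). Our subcomplex has full dimension in the subsphere given by its common zeros. If it were a sphere, it would equal that subsphere. It would then be closed under $X\mapsto-X$, so all its faces would vanish on $P\cup N$.

Let $\Delta(M)$ be the family of zero sets of the faces of level zero. It is a simplicial complex, and we call it \textit{void} if there is no such face. The next lemma also allows $m=0$, where the $(-1)$-sphere is $\{\emptyset\}$.

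\begin{lemma}\label{sphere}
The complex $\Delta(M)$ is void or a sphere of dimension $m-1$. A set $S\subseteq E$ lies outside $\Delta(M)$ if and only if $C^-\subseteq S$ for some nonzero covector $C$ of $M$.
\end{lemma}

The first statement describes the boundary of a uniform matroid polytope (see Sections~4.3 and~9.1 in~\cite{BLSWZ}). If $S\notin\Delta(M)$, then Farkas' lemma provides a covector that is positive outside $S$. If $S\in\Delta(M)$, then some nonnegative circuit avoids $S$, and it is not orthogonal to any nonzero covector $C$ with $C^-\subseteq S$.

Let $R=\mathbb{C}[z_e:e\in E]$ and $z_S=\prod_{e\in S}z_e$. The \textit{face ring} $\mathbb{C}[\Delta]$ of a complex $\Delta$ on $E$ is the quotient of $R$ by all $z_S$ with $S\notin\Delta$. The following facts can be found in Chapters~1, 4 and~5 of~\cite{BH}. Modules are finitely generated and graded, and the zero module has infinite depth.

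\begin{lemma}\label{algebra}
\leavevmode
\begin{enumerate}
\item If $\Delta$ is an $(m-1)$-sphere or a cone over an $(m-2)$-sphere, then $\mathbb{C}[\Delta]$ has depth $m$.
\item The kernel of a surjection $A\to A'$ has depth at least $\min(\operatorname{depth}A,\operatorname{depth}A'+1)$.
\item Dividing a module of depth at least $d$ by $d$ generic linear forms multiplies its Hilbert series by $(1-q)^d$.
\item If a family $\mathcal F$ of subsets of $E$ satisfies $\sum_{S\in\mathcal F}x^{m-|S|}=\sum_{j=0}^m c_j(1+x)^{m-j}$, then the monomials with support in $\mathcal F$ are counted by the series $\sum_j c_jq^j/(1-q)^m$.
\end{enumerate}
\end{lemma}

\section{Proofs}

\subsection{Reduction to the $h$-matrix}

We define numbers $h_{j,k}=h_{j,k}(M)$ by
\begin{equation}\label{hdef}
\sum_{i=0}^m\sum_{k\geq0}f_{i,\leq k}\,x^iy^k=\sum_{j=0}^m\sum_{k\geq0}h_{j,k}\,y^k(1+x)^{m-j}(1+xy)^j.
\end{equation}
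They exist and are unique, since the polynomials $(1+x)^{m-j}(1+xy)^j$ form a basis modulo $y$. This is a cumulative form of the $h$-matrix of Mulmuley~\cite{Mu} and Wagner~\cite{Wa}. The symmetry below is the Dehn--Sommerville relation for levels; see~\cite{Mu,SW2}.

\begin{claim}\label{formula}
We have $h_{j,k}=h_{m-j,k}$. Moreover, $h_{j,k}$ is the coefficient of $s^kt^j$ in
\begin{equation*}
\frac{\Phi(s,t)}{(1-s)^{m+1-j}(1-t)^{r+1-k}},\qquad\text{where}\quad\Phi(s,t)=\sum_{X\text{ face}}(-1)^{\dim X}s^{|X^-|}(1-t)^{|X^+|}.
\end{equation*}
\end{claim}

To see this, put $u_{j,l}=h_{j,l}-h_{j,l-1}$, with $h_{j,-1}=0$. Multiplying \eqref{hdef} by $1-y$ gives
\begin{equation*}
f(x,y):=\sum_Xx^{\dim X}y^{|X^-|}=\sum_{j,l}u_{j,l}\,y^l(1+x)^{m-j}(1+xy)^j.
\end{equation*}
The closure of each face has Euler characteristic one. Counting incident pairs of faces, and writing $w=1+x+xy$, we get
\begin{equation*}
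f(x,y)=\sum_X(-x)^{\dim X}y^{|X^-|}w^{m-\dim X}=w^mf(-x/w,y).
\end{equation*}
Since $w-x=1+xy$ and $w-xy=1+x$, it follows that $u_{j,l}=u_{m-j,l}$.

Now substitute $x=t-1$ and $y=s/(1-t)$. Using the symmetry and $|X^+|+|X^-|=r+1+\dim X$, we obtain
\begin{equation*}
\frac{\Phi(s,t)}{(1-t)^{r+1}}=\sum_{a,l}u_{a,l}\,s^lt^a(1-s)^{m-a}(1-t)^{-l}.
\end{equation*}
Thus $u_{a,l}$ enters the coefficient in the claim only if $a\leq j$ and $l\leq k$. Its weight is then the coefficient of $s^{k-l}t^{j-a}$ in $(1-s)^{j-a-1}(1-t)^{k-l}$. This weight is $1$ for $a=j$, and it is $\pm\binom{j-a-1}{k-l}\binom{k-l}{j-a}=0$ for $a<j$. The total is $h_{j,k}$.

\begin{claim}\label{cyclic}
For $j\leq m/2$ and $k\leq r$, we have $h_{j,k}(W)=B_{j,k}$.
\end{claim}

Indeed, let $S,T\subseteq E$ with $|S|\leq k$ and $|T|\leq j$. Consider the faces $X$ of $W$ with $X^-\subseteq S$ and $X^+\cap T=\emptyset$. One of them is the sign pattern of $e\mapsto\prod_{a\in T}(e-a)^2$, which is positive somewhere outside $S$. By Lemma~\ref{ball}, the sum of $(-1)^{\dim X}$ over these faces is $1$. Weight this sum by $(\frac s{1-s})^{|S|}(\frac t{1-t})^{|T|}$ and add over all $S,T\subseteq E$. The result is
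\begin{equation*}
\frac{\Phi(s,t)}{(1-s)^n(1-t)^n}\equiv\frac1{(1-s)^n(1-t)^n}\pmod{s^{k+1},\,t^{j+1}}.
\end{equation*}
So we may replace $\Phi$ by $1$ in Claim~\ref{formula}, which gives $B_{j,k}$.

Setting $x=0$ in \eqref{hdef} now yields \eqref{value}. Also by \eqref{hdef}, each $f_{i,\leq k}$ is a nonnegative combination of the numbers $h_{j,l}$ with $l\leq k$. Therefore \eqref{elw} follows once we show
\begin{equation}\label{goal}
h_{j,l}(M)\leq B_{j,l}\qquad\text{for all } j\leq m/2\text{ and }l\leq k.
\end{equation}

\subsection{Modules for level one}

As in Stanley's proof of the Upper Bound Theorem~\cite{St}, we interpret the $h$-numbers as dimensions. Write $\Delta=\Delta(M)$ and $h_j=h_{j,0}$, with $h_{-1}=0$. The constant term in $y$ of \eqref{hdef} reads
\begin{equation*}
\phi(x):=\sum_{S\in\Delta}x^{m-|S|}=\sum_jh_j(1+x)^{m-j}.
\end{equation*}
Let $I\subseteq R$ be the ideal generated by all $z_S$ with $S\notin\Delta$.

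For $e\in E$, let $M_e$ be $M$ with the element $e$ reoriented, and let $A_e=\{S\in\Delta(M_e):e\notin S\}$. The members of $A_e$ are the zero sets of the faces $X$ of $M$ with $X^-=\{e\}$. The complex $\Lambda_e=\Delta(M\setminus e)$ is the link of $e$ in both $\Delta$ and $\Delta(M_e)$, and $\Lambda_e\subseteq A_e$. Let $Q_e$ be the image of $I$ in the face ring of the cone $e*A_e=\{S:S\setminus e\in A_e\}$.

Fix a space $\Theta$ spanned by $m+1$ generic linear forms. For a module $A$, write $\overline A_j$ for the degree $j$ part of $A/\Theta A$.

\begin{claim}\label{dimensions}
For $0\leq j\leq m$, we have
\begin{equation*}
\dim\overline I_j=\binom{r-1+j}{j}-(h_j-h_{j-1})\quad\text{and}\quad\sum_{e\in E}\dim(\overline{Q_e})_j=h_{j,1}-(m+1-j)(h_j-h_{j-1}).
\end{equation*}
\end{claim}

By Lemmas~\ref{sphere} and~\ref{algebra}, the kernel $I$ of $R\to\mathbb{C}[\Delta]$ has depth at least $m+1$. Its Hilbert series is $(1-q)^{-n}-(1-q)^{-m}\sum_jh_jq^j$. Multiplying by $(1-q)^{m+1}$ gives the first identity.

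Next, we check that a set $S$ with $S\setminus e\in A_e$ belongs to $\Delta$ exactly when $S\setminus e\in\Lambda_e$. This is immediate except when $S\in\Delta$ and $e\notin S$. In that case $M$ has two faces with zero set $S$, positive outside $S\cup\{e\}$, with opposite signs at $e$. Eliminating $e$ between them shows $S\in\Lambda_e$.

Hence $Q_e=\mathbb{C}[z_e]\otimes K_e$, where $K_e$ is spanned by the monomials with support in $A_e\setminus\Lambda_e$. The module $K_e$ is the kernel of $\mathbb{C}[\Delta(M_e)]\to\mathbb{C}[e*\Lambda_e]$, so it has depth at least $m$. Thus $Q_e$ has depth at least $m+1$. By Lemma~\ref{algebra}, the numbers $b_j=\sum_e\dim(\overline{Q_e})_j$ satisfy
\begin{equation*}
\sum_e\sum_{S\in A_e\setminus\Lambda_e}x^{m-|S|}=\sum_jb_j(1+x)^{m-j}.
\end{equation*}
The remaining faces of level one contribute
\begin{align*}
\sum_e\sum_{S\in\Lambda_e}x^{m-|S|}&=x\bigl(m\phi(x)-x\phi'(x)\bigr)\\
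&=\sum_jjxh_j(1+x)^{m-j}+\sum_j(m-j)h_j\left((1+x)^{m-j}-(1+x)^{m-j-1}\right).
\end{align*}
These two expressions and $\phi(x)$ add up to $\sum_if_{i,\leq1}x^i$. By \eqref{hdef}, this sum also equals $\sum_j(h_{j,1}+jxh_j)(1+x)^{m-j}$. Comparing the two gives
\begin{equation*}
h_{j,1}=b_j+(m+1-j)(h_j-h_{j-1}),
\end{equation*}
which is the second identity.

\subsection{The peeling inequality}

The next argument removes extreme elements one at a time. This idea is familiar from lower bounds on planar $(\leq k)$-edges, for example in~\cite{AGOR}.

\begin{claim}\label{peel}
For $0\leq j\leq m$, we have $\sum_{e\in E}\dim(\overline{Q_e})_j\leq(m+1-j)\dim\overline I_j$.
\end{claim}

Call $e$ \textit{visible} from $S$ if some nonzero covector $C$ has $C_e\leq0$ and $C^-\subseteq S\cup\{e\}$. Then $e$ is also visible from every superset of $S$. By Lemma~\ref{sphere} applied to $M_e$, visibility means $S\setminus e\notin A_e$. So if $S\notin\Delta$ and $e$ is visible from $S$, then $z_S\in I$ maps to zero in $Q_e$.

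We first show that if $S\notin\Delta$ and $|S|\leq m$, then at least $r$ elements outside $S$ are visible from $S$. The deletion $M\setminus S$ is uniform of rank $r$ on at least $r+1$ elements. By Lemma~\ref{sphere}, it has a nonzero nonnegative covector. The same lemma, applied to the dual of $M\setminus S$, shows that the zero sets of such covectors form a sphere of dimension $r-2$. This sphere has at least $r$ vertices. Covectors of $M\setminus S$ extend to $M$, so each of these vertices is visible from $S$.

Call $S$ \textit{peelable} if $S\notin\Delta$ and every element of $S$ is visible from $S$. The set $C^-$ is peelable for every nonzero covector $C$, so the monomials of peelable sets generate $I$. Adding a visible element to a peelable set keeps it peelable.

We now show by induction on $j\leq m$ that $\overline I_j$ is spanned by the $z_S$ with $S$ peelable and $|S|=j$. The space $\overline I_j$ is spanned by generators of degree $j$ and by linear multiples of $\overline I_{j-1}$. So let $S$ be peelable of size $j-1$, and take $r$ visible elements outside $S$. Since $\Theta$ is generic, their variables span all linear forms modulo $\Theta$. Thus every linear multiple of $z_S$ is, modulo $\Theta I$, a combination of monomials of peelable $j$-sets.

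Choose a basis of $\overline I_j$ among these monomials. Each basis element $z_S$ maps to zero in $Q_e$ for the $j$ elements of $S$ and for at least $r$ other elements. So it survives in at most $n-j-r=m+1-j$ of the spaces $(\overline{Q_e})_j$. Each of these spaces is spanned by the images of the basis, and the claim follows.

\subsection{Completing the proof of Theorem~\ref{main}}

Claims~\ref{dimensions} and~\ref{peel} give
\begin{equation*}
h_{j,1}\leq(m+1-j)\left(\dim\overline I_j+h_j-h_{j-1}\right)=(m+1-j)\binom{r-1+j}{j}=B_{j,1}.
\end{equation*}
Since $\dim\overline I_a\geq0$ for all $a$, Claim~\ref{dimensions} also gives
\begin{equation*}
h_{j,0}\leq\sum_{a=0}^j\binom{r-1+a}{a}=B_{j,0}.
\end{equation*}
This is \eqref{goal} for $k=1$, so Theorem~\ref{main} is proved. \qed

\subsection{Sublevels in a hemisphere}

We turn to Theorem~\ref{hemi}. Its hypothesis passes from $k$ to all smaller levels, so by \eqref{goal} it suffices to prove $h_{j,k}\leq B_{j,k}$. We use a cellular resolution in the sense of Bayer and Sturmfels~\cite{BS}. Its labels are those of the oriented matroid ideals of Novik, Postnikov and Sturmfels~\cite{NPS}.

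Let $D$ be the complex of faces of $\widehat M$ that are nonnegative on $g$. For $X\in D$, the sets $X^+$ and $X^-$ will refer to $E$ only. Put $Y=\mathbb{P}^j\times\mathbb{P}^{m-j}$ over $\mathbb{C}$. For each $e\in E$, choose generic linear forms $\alpha_e$ on the first factor and $\gamma_e$ on the second. Attach to $X\in D$ the line bundle
\begin{equation*}
\mathcal L_X=\mathcal O_Y(r-k-|X^+|,\;k-|X^-|).
\end{equation*}
We view it as a subsheaf of $\mathcal L=\mathcal O_Y(r-k,k)$ through multiplication by $\prod_{e\in X^+}\alpha_e\prod_{e\in X^-}\gamma_e$. If $X$ is in the boundary of $X'$, then $\mathcal L_{X'}\subseteq\mathcal L_X$. For a subcomplex $Z\subseteq D$, these inclusions and the cellular incidence signs define a chain complex $\mathcal C(Z)$, whose $i$-th term is the sum of $\mathcal L_X$ over the $i$-dimensional faces of $Z$.

\begin{claim}\label{resolution}
The complex $\mathcal C(D)$ is a resolution of $\mathcal L$.
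\end{claim}

We check this near a point $p\in Y$. Let $N=\{e:\alpha_e(p)=0\}$ and $P=\{e:\gamma_e(p)=0\}$. By genericity, $|N|\leq j$ and $|P|\leq m-j$. Take a polynomial ring in variables $a_e$ for $e\in N$ and $c_e$ for $e\in P$, and label $X$ by $\prod_{e\in X^+\cap N}a_e\prod_{e\in X^-\cap P}c_e$. All other forms are units at $p$. So the stalk of $\mathcal C(D)\to\mathcal L$ is a base change of the augmented complex of free modules with these labels.

Each multigraded piece of the latter is the augmented chain complex of
\begin{equation*}
\{X\in D:\ X_e\leq0\text{ for }e\in N',\ X_e\geq0\text{ for }e\in P'\}
\end{equation*}
for some $N'\subseteq N$ and $P'\subseteq P$. Since $|N'\cup P'|\leq m$, some circuit of $\widehat M$ vanishes on $N'\cup P'$ and is positive on $g$. By Lemma~\ref{ball}, this subcomplex is a ball. Hence the augmented complex of free modules is exact. Being bounded, it is split exact, so it stays exact after base change. This proves the claim.

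Now consider the subcomplexes
\begin{equation*}
D_1=\{X\in D:|X^-|\leq k\}\quad\text{and}\quad D_2=\{X\in D:|X^+|\leq r-k\}.
\end{equation*}
They are disjoint, because every face has at least $r+1$ nonzero entries on $E$. For a face $X$ outside both, $\mathcal L_X=\mathcal O_Y(-b,-c)$ with $b,c\geq1$ and $b+c\leq n-r=m+1$. Thus $b\leq j$ or $c\leq m-j$, and all cohomology of $\mathcal L_X$ vanishes. Together with Claim~\ref{resolution}, this gives an isomorphism of hypercohomology
\begin{equation*}
\mathbb H^*(\mathcal C(D_1))\oplus\mathbb H^*(\mathcal C(D_2))\cong\mathbb H^*(\mathcal C(D))\cong H^*(Y,\mathcal L).
\end{equation*}
The right side is concentrated in degree zero, where it has dimension $B_{j,k}$. So the Euler characteristic of $\mathcal C(D_1)$ is at most $B_{j,k}$. That is,
\begin{equation*}
\sum_{X\in D_1}(-1)^{\dim X}\binom{r-k-|X^+|+j}{j}\binom{k-|X^-|+m-j}{m-j}\leq B_{j,k},
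\end{equation*}
where binomial coefficients are read as polynomials in the upper entry. By the hypothesis, deleting the coordinate $g$ is a dimension-preserving bijection from $D_1$ to the faces of $M$ of level at most $k$. Hence the left side is $h_{j,k}$ by Claim~\ref{formula}. This proves \eqref{elw}.

It remains to verify the hypothesis when $M$ is realizable and $k<n/(m+2)$. Let $V\subset\mathbb{R}^E$ be the $(m+1)$-dimensional space of linear dependences. Pick one dependence for each circuit of level at most $k$. Suppose that no linear functional on $V$ is positive on all of them. Then their convex hull contains the origin. A minimal subfamily with this property has $\ell\leq m+2$ members and spans a space of dimension $\ell-1\geq1$.

Each coordinate is negative on some member of this subfamily or vanishes on all of them. By uniformity, at most $m+2-\ell$ coordinates vanish on all of them. So $n\leq\ell k+m+2-\ell$. This is at most $m$ if $k=0$, and at most $(m+2)k$ if $k\geq1$. Both cases are impossible.

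Thus there is a positive functional, and we may take it generic. It is positive on every nonzero dependence of level at most $k$, since such a dependence is a sum of circuit dependences conforming to its signs. Using it as the coordinate $g$ defines $\widehat M$. This completes the proof of Theorem~\ref{hemi}. \qed

\subsection{Arrangements of halfspaces}

To prove Theorem~\ref{affine}, we follow the linear algebra approach of Alon and Kalai~\cite{AK} and Wagner~\cite{Wa}, with a different choice of vector space. Write the halfspaces as $\{\ell_e\geq0\}$. For a vertex $v$, let $v^+$ and $v^-$ be the sets of those $e$ with $\ell_e(v)>0$ and $\ell_e(v)<0$, respectively. Then $|v^+|+|v^-|=r+1$. Call $v$ \textit{low} if $|v^-|\leq k$.

Fix a generic linear function $\omega$ on $\mathbb{R}^m$. At a vertex $v$, write $\omega=\omega(v)+\sum c_e\ell_e$, summing over the $m$ hyperplanes through $v$. Let $N_v$ and $P_v$ be the sets of these $e$ with $c_e<0$ and $c_e>0$, respectively, so $|N_v|+|P_v|=m$. Then $v$ is the unique minimizer of $\omega$ on the cone where $\ell_e\leq0$ for $e\in N_v$ and $\ell_e\geq0$ for $e\in P_v$.

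\begin{claim}\label{triangular}
For $0\leq j\leq m$, at most $\sum_{a=0}^jB_{a,k}$ low vertices satisfy $|N_v|\leq j$.
\end{claim}

Choose generic linear forms $\alpha_e$ in the variables $z_0,\dots,z_j$ and $\gamma_e$ in the variables $z_0,\dots,z_m$. To each vertex $v$ counted in the claim, assign
\begin{equation*}
\xi_v=\prod_{e\in v^+}\alpha_e\prod_{e\in v^-}\gamma_e.
\end{equation*}
Let $p_v\in\mathbb{C}^{m+1}$ be a nonzero common zero of the $\alpha_e$ with $e\in N_v$ and the $\gamma_e$ with $e\in P_v$. Since $|N_v|\leq j$, these $m$ forms together with any one factor of $\xi_v$ are linearly independent. Hence $\xi_v(p_v)\neq0$.

If $\xi_w(p_v)\neq0$ for another such vertex $w$, then $w^+\cap N_v=\emptyset$ and $w^-\cap P_v=\emptyset$. So $w$ lies in the cone at $v$, and $\omega(w)>\omega(v)$. The matrix $(\xi_w(p_v))$ is therefore triangular with nonzero diagonal, and the $\xi_v$ are linearly independent.

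Each $\xi_v$ is homogeneous of degree $r+1$ and has degree at most $k$ in $z_{j+1},\dots,z_m$. So it is a combination of the monomials $z_{i_1}\cdots z_{i_{r+1}}$ with $i_1\leq\dots\leq i_{r+1}$ and $i_{r+1-k}\leq j$. Exactly $\binom{r-k+a}{a}\binom{k+m-a}{k}=B_{a,k}$ of these monomials have $i_{r+1-k}=a$. This proves the claim.

Replacing $\omega$ by $-\omega$ exchanges $N_v$ and $P_v$. Every vertex has $|N_v|\leq\lfloor m/2\rfloor$ or $|P_v|\leq\lfloor(m-1)/2\rfloor$. Applying Claim~\ref{triangular} to both $\omega$ and $-\omega$, we find that the number of low vertices is at most
\begin{equation*}
\sum_{a=0}^{\lfloor m/2\rfloor}B_{a,k}+\sum_{a=0}^{\lfloor(m-1)/2\rfloor}B_{a,k}=f_{0,\leq k}(W).
\end{equation*}
Finally, if $M$ is realizable, a generic equator splits its arrangement on $\mathbb{S}^m$ into two arrangements of halfspaces in $\mathbb{R}^m$. This gives $f_{0,\leq k}(M)\leq2f_{0,\leq k}(W)$. \qed

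\end{document}
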